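\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}

\begin{document}
\title[Absolute continuity on abelian covers]{Absolute continuity of the spectrum of the Laplacian for abelian covers of cusped hyperbolic manifolds}
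\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For abelian covers of finite-volume hyperbolic $n$-manifolds that unwrap at least one cusp, such as the infinite cyclic covers of hyperbolic knot complements, we prove that the spectrum of the Laplacian is purely absolutely continuous outside an explicit finite subset of $(0,(n-1)^2/4)$. For $n=3$ this subset is $\{3/4\}$. We remove it under a condition on the cusps, which covers the fibre group of the figure-eight knot.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem about a periodic elliptic operator is to decide whether its spectrum is absolutely continuous. The difficulty is to exclude \emph{flat bands}, that is, square-integrable eigenfunctions. Thomas \cite{Thomas} did this for periodic Schr\"odinger operators in Euclidean space, by sending the quasimomentum to imaginary infinity.

For variable metrics in dimension at least three the known results require special structure, such as the reflection symmetry of Friedlander \cite{Friedlander} or the conformal product structure of Krupchyk and Uhlmann \cite{KU}, or else they concern generic coefficients \cite{Generic}. Filonov \cite{Filonov} found a counterexample with H\"older coefficients. See \cite{Kuchment} for a survey.

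Kobayashi, Ono, and Sunada \cite{KOS} took up the problem for abelian covers of compact manifolds, where flat bands can occur. For maximal abelian covers of finite graphs, the flat bands were recently determined by Li, Magee, Sabri, and Thomas \cite{LMST}.

For geometrically finite hyperbolic $n$-manifolds of infinite volume, Lax and Phillips \cite{LP1,LP2} proved that the spectrum is absolutely continuous above $(n-1)^2/4$. The simplest geometrically \emph{infinite} manifolds are periodic: they are the infinite cyclic covers of hyperbolic three-manifolds that fibre over the circle. Epstein \cite{Epstein} developed Floquet theory for geometrically periodic three-manifolds and described the absolutely continuous part of their spectrum, and Lott \cite{Lott} studied harmonic forms on geometrically infinite ones. To our knowledge, whether these periodic manifolds have eigenvalues has remained open, even for the cover of the figure-eight knot complement. A hyperbolic structure in dimension three is rigid, so results on generic metrics do not apply.

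In this paper we solve the problem, in every dimension and at all but an explicit finite set of energies, for all abelian covers that unwrap a cusp. In particular the theorem of Lax and Phillips holds for all of these covers.

\subsection*{Main Results}
Let $\HH^n$ be hyperbolic $n$-space, $n\geq2$, and let $\Delta\geq0$ be its Laplacian. Put
$$\rho=\frac{n-1}{2},\qquad \E=\left\{\rho^2-(j+\tfrac12)^2~\big|~j=0,1,2,\dots\right\}.$$
Let $\Gamma$ be a cofinite discrete group of isometries of $\HH^n$, and let $\Gamma_0$ be a normal subgroup with virtually abelian quotient. We say that $N=\Gamma_0\backslash\HH^n$ \emph{unwraps a cusp} if the stabilizer in $\Gamma$ of some cusp has infinite image in $\Gamma/\Gamma_0$.

\begin{thm*}
Suppose that $N$ unwraps a cusp. Then the Laplacian on $N$, twisted by any finite-dimensional unitary representation of $\Gamma$, has no singular continuous spectrum, and has no eigenvalues outside the finite set $\E\cap(0,\rho^2)$. For $n=3$ the only possible eigenvalue is $3/4$.
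\end{thm*}

The hypothesis holds for the maximal abelian cover of every orientable cusped hyperbolic three-manifold, because half of the first homology of the boundary survives in the manifold. It also holds for the cover defined by any fibration of such a manifold over the circle, because the fibre group contains no $\ZZ^2$.

Theorem~\ref{thmSimple} gives a condition on the cusps which removes the remaining values. It has the following consequence.

\begin{cor*}
The spectrum of the Laplacian is purely absolutely continuous on
\begin{enumerate}
\item the infinite cyclic cover of the figure-eight knot complement;
\item the infinite cyclic cover of a hyperbolic knot complement whose meridian and longitude translations $\mu,\ell\in\CC$ satisfy $\R(\mu/\ell)\notin\QQ$, for instance one whose invariant trace field has odd degree;
\item the maximal abelian cover of a hyperbolic link complement in which some component has non-zero linking number with at least two others.
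\end{enumerate}
\end{cor*}

We also obtain a bound for finite covers, where the trivial bound is $O(d)$.

\begin{thm*}
Let $N\to M$ be an infinite cyclic cover of a finite-volume hyperbolic manifold which unwraps a cusp, and let $\lambda\notin\E$. As $d\to\infty$, the multiplicity of $\lambda$ as an eigenvalue of the intermediate cover of degree $d$ is $O(1)$ if $\lambda\leq\rho^2$, and $O(\log d)$ if $\lambda>\rho^2$.
\end{thm*}

The proofs of these two theorems use only the geometry of the cusps. We give them for an arbitrary metric, connection, and potential on the compact part of $M$ (Theorems~\ref{thmMain} and~\ref{thmMult}). In that generality the exceptional set cannot be omitted: \S\ref{ssExample} exhibits a flat band at $\rho^2-1/4$. We do not know whether $3/4$ is ever an eigenvalue of a three-dimensional hyperbolic cover as above. Our method says nothing about covers of closed manifolds, or about covers that unwrap no cusp.

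Here is the idea. We cut off the cusps, and replace them by the boundary condition that the model cusp operator imposes on each Fourier mode. This condition involves $K_s(\sqrt{q(\theta)}\,r)$, where $q$ is a quadratic polynomial in the quasimomentum $\theta$, so it branches at the complex zeros of $q$. A flat band persists under analytic continuation around such a zero. When $\theta$ returns to the real axis, the mode carries a flux proportional to $\cos\pi s$, and conservation of flux forces its coefficient to vanish. Every mode of an unwrapped cusp can be reached in this way. No estimate at imaginary infinity is needed.

Several ingredients are borrowed. Deducing the vanishing of a mode from its flux goes back to Rellich \cite{Rellich}. Continuation of automorphic forms in the character, with prescribed Fourier terms in the cusps, is developed for surfaces by Bruggeman \cite{Bruggeman}. Our passage from the Floquet fibres to the cover follows Filonov and Klopp \cite{FK}, who treat partially periodic operators in Euclidean space; Dirichlet-to-Neumann maps are used for such operators in \cite{BDKMY}. Both of those papers exclude flat bands by Thomas's method.

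\section{General Facts on Holomorphic Fredholm Families}
We record three known facts. They are applied to the truncated Laplacian from \S\ref{secMono} onward.

\begin{lem}\label{lemGeneric}
Let $T(t)$ be a holomorphic family of Fredholm operators between two Hilbert spaces, parametrized by a connected Riemann surface. Then $\dim\ker T(t)$ is constant outside a closed discrete set.
\end{lem}
\begin{proof}
Split the domain along $\ker T(t_0)$ and the target along the range of $T(t_0)$. Near $t_0$ one block of $T(t)$ is invertible, and $\ker T(t)$ is isomorphic to the kernel of its Schur complement. That is a finite holomorphic matrix, so its rank is constant near $t_0$ away from $t_0$. Now use connectedness.
\end{proof}
We call this constant the \emph{generic nullity} of the family.

\begin{lem}\label{lemDet}
Let $T(p)$ be a family of Fredholm operators of index zero, holomorphic near $p_0\in\CC^m$. Choose $K$ of finite rank with $T(p_0)+K$ invertible. Then the relative determinant
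$$D(p)=\det\left(T(p)(T(p)+K)^{-1}\right)$$
is holomorphic near $p_0$, and vanishes exactly where $T(p)$ is not invertible.
\end{lem}
\begin{proof}
The operator under the determinant is $I-K(T(p)+K)^{-1}$.
\end{proof}

\begin{lem}[{\cite[\S6]{FK}}]\label{lemNull}
Let $h(t,\lambda)$ be real-analytic on a product of open intervals $I\times I'$, and let $Z\subset I'$ have Lebesgue measure zero. Suppose that $h(\cdot,\lambda)\not\equiv0$ for each $\lambda\in Z$. Then $\{t\in I~|~h(t,\lambda)=0\text{ for some }\lambda\in Z\}$ has measure zero.
\end{lem}
The lemma applies to complex-valued $h$ as well, by passing to $|h|^2$.

\section{The Operators $L_\theta$ and their Truncations}
In this section we reduce the spectral problem on the cover to a holomorphic family of boundary value problems on a compact manifold.

\subsection{Notation}
We work under the following assumption.
\begin{as}\label{asOne}
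$M$ is a connected Riemannian manifold of dimension $n\geq2$. It is the union of a compact manifold with boundary and finitely many cusps $C_j=X_j\times[1,\infty)$ with metrics $r^{-2}(g_j+dr^2)$, where each $(X_j,g_j)$ is closed, connected, and flat. $E\to M$ is a Hermitian vector bundle with a unitary connection $\nabla$ that is flat over the cusps. $V$ is a smooth Hermitian endomorphism of $E$ that vanishes on the cusps. Finally $\varphi:\pi_1(M)\to\ZZ^k$ is a surjection that is non-zero on $\pi_1(X_j)$ for at least one $j$.
\end{as}
The cusps on which $\varphi$ is non-zero are called \emph{unwrapped}. Let $N\to M$ be the cover defined by $\ker\varphi$, and let $L$ be the lift of $\nabla^*\nabla+V$ to $N$. This operator and the operators $L_\theta$ below are essentially self-adjoint on $C_0^\infty$, since $M$ is complete. Inner products are linear in the first variable.

\subsection{The Floquet Decomposition}
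Represent $\varphi$ by a $k$-tuple $\omega$ of closed real one-forms on $M$. Harmonic one-forms on a closed flat manifold are parallel. So, after adding exact forms, we may assume that on each $C_j$ the tuple $\omega$ is pulled back from a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of parallel forms on $X_j$. The cusp is unwrapped if and only if $\alpha\neq0$ there. For $\theta\in\RR^k$ put
$$L_\theta=(\nabla+i\theta\cdot\omega)^*(\nabla+i\theta\cdot\omega)+V\quad\text{on }L^2(M,E).$$
Let $F:N\to\RR^k$ be a primitive of the lift of $\omega$. The Floquet transform $u\mapsto\sum_{g\in\ZZ^k}(e^{-i\theta\cdot F}u)\circ g$ gives a unitary equivalence
\begin{equation}\label{eqFloquet}
L\cong\int^\oplus_{[0,2\pi]^k}L_\theta\,\frac{d\theta}{(2\pi)^k}.
\end{equation}
Hence, for a Borel set $Z\subset\RR$, the spectral projection $1_Z(L)$ vanishes if and only if $1_Z(L_\theta)=0$ for almost every $\theta$ \cite[\S XIII.16]{RS}.

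\subsection{The Fourier Modes in the Cusps}
Parallel transport in $r$ identifies $E|_{C_j}$ with the pullback of a flat bundle on $X_j$. On $X_j$ the symmetric operators $P_a=-i\nabla_{\alpha_a^\sharp}$ commute with each other and with $\nabla^*\nabla$, and
$$(\nabla+i\theta\cdot\alpha)^*(\nabla+i\theta\cdot\alpha)=\nabla^*\nabla+2\theta\cdot P+|\theta\cdot\alpha|^2.$$
Choose an orthonormal basis of joint eigensections on each $X_j$, and let $\{e_\nu\}$ be the union of these bases. We call $\nu$ a \emph{mode}. The eigenvalue of the operator above on $e_\nu$ is a real polynomial
\begin{equation}\label{eqQ}
q_\nu(\theta)=q_\nu(0)+2\theta\cdot p_\nu+|\theta\cdot\alpha|^2=\|(\nabla+i\theta\cdot\alpha)e_\nu\|^2\qquad(\theta\in\RR^k).
\end{equation}
Here $q_\nu(0)\to\infty$ and $|p_\nu|\leq Cq_\nu(0)^{1/2}$. Therefore
\begin{equation}\label{eqQAsy}
q_\nu(\theta)/q_\nu(0)\to1\quad\text{as }\nu\to\infty,\text{ uniformly on bounded subsets of }\CC^k.
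\end{equation}
A mode is \emph{moving} if its cusp is unwrapped. Otherwise it is \emph{fixed}, and $q_\nu$ is constant.

Choose once and for all $v\in\RR^k$ with $v\cdot\alpha\neq0$ on every unwrapped cusp. We restrict $\theta$ to a line $\theta_0+tv$, and write $L_t$, $q_\nu(t)$, and $\omega_t=(\theta_0+tv)\cdot\omega$. For a moving mode, $q_\nu(t)$ has degree two and is non-negative on $\RR$. It has either two simple non-real zeros or one double real zero. Let $\Br\subset\CC$ be the set of all these zeros. By \eqref{eqQAsy} it is closed and discrete.

Write $\lambda=\rho^2-s^2$. \emph{For real $\lambda$ we always take $s\in[0,\infty)\cup i(0,\infty)$.} Then $\lambda\in\E$ if and only if $\cos\pi s=0$. In the cusps, the equation $(L_t-\lambda)u=0$ for $u=\sum u_\nu(r)e_\nu$ reads
\begin{equation}\label{eqODE}
-r^2u_\nu''+(n-2)ru_\nu'+q_\nu(t)r^2u_\nu=(\rho^2-s^2)u_\nu.
\end{equation}
For $t\in\RR\setminus\Br$ let $x_\nu=\sqrt{q_\nu(t)}\geq0$, and single out the solution
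\begin{equation}\label{eqF}
f_\nu(r)=\begin{cases}r^\rho K_s(x_\nu r)&\text{if }q_\nu\not\equiv0,\\ r^{\rho-s}&\text{if }q_\nu\equiv0.\end{cases}
\end{equation}
If $\R s\geq0$, every solution of \eqref{eqODE} that is square-integrable at infinity for the measure $r^{-n}dr$ is a multiple of $f_\nu$. (When $q_\nu\equiv0$ and $\R s=0$, the multiple is zero.)

\subsection{The Truncated Operator}
Fix a component $I$ of $\RR\setminus\Br$. Let $\U$ be the universal cover of $\CC\setminus\Br$, and identify $I$ with one of its lifts. We use the letter $t$ both for a point of $\U$ and for its projection. For $q_\nu\not\equiv0$ the real function $\log x_\nu$ on $I$ continues holomorphically to $\U$. Since $K_s(z)$ is entire in $s$ and $\log z$, each $f_\nu(r)$ becomes a holomorphic function of $(t,s)\in\U\times\CC$.

For $Y\geq1$ let $M_Y$ be the compact manifold obtained by deleting $\{r>Y\}$ from every cusp. Put $H=H^1(M_Y,E)$, and let $H^*$ be its antidual. For $u\in H$, the numbers $u_\nu$ are the Fourier coefficients of the trace of $u$ on $\{r=Y\}$. Let
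$$\OO=\{(t,s)\in\U\times\CC~|~f_\nu(Y)\neq0\text{ for all }\nu\},\qquad \beta_\nu=-Y^{2-n}\frac{f_\nu'(Y)}{f_\nu(Y)}.$$
For $(t,s)\in\OO$ define $B(t,s):H\to H^*$ by the sesquilinear form
\begin{equation}\label{eqB}
B(t,s)[u,w]=\int_{M_Y}\Big(\langle(\nabla+i\omega_t)u,(\nabla+i\omega_{\bar t})w\rangle+\langle(V-\lambda)u,w\rangle\Big)+\sum_\nu\beta_\nu u_\nu\overline{w_\nu}.
\end{equation}

\begin{defn}
The height $Y$ is \emph{admissible} for $\lambda\in\RR$ if $f_\nu(Y)\neq0$ for every fixed mode $\nu$.
\end{defn}
All but countably many heights are admissible for a given $\lambda$. The next proposition is proved in Appendix~\ref{appFred}.

\begin{prop}\label{propFred}
The set $\OO$ is open, and on it $B(t,s)$ is a holomorphic family of Fredholm operators of index zero. If $Y$ is admissible for $\lambda$, then $\U_s=\{t~|~(t,s)\in\OO\}$ is the complement of a closed discrete subset of $\U$. In particular $\U_s$ is connected.
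\end{prop}

\begin{lem}\label{lemRestrict}
Let $t\in I$, $\R s\geq0$, and $(t,s)\in\OO$. Suppose that $u\in L^2(M,E)$ solves $(L_t-\lambda)u=w$, where $w$ is smooth and supported in the interior of $M_Y$. Then $B(t,s)(u|_{M_Y})=w$. If $u|_{M_Y}=0$, then $u=0$.
\end{lem}
\begin{proof}
The section $u$ is smooth, and on $[Y,\infty)$ each $u_\nu(r)$ is a multiple of $f_\nu$. This gives the last claim, and also $-Y^{2-n}u_\nu'(Y)=\beta_\nu u_\nu(Y)$. The outward unit normal of $M_Y$ is $Y\partial_r$, and the boundary measure is $Y^{1-n}$ times the flat one. So the first claim is Green's formula.
\end{proof}

\section{Monodromy and Flux}\label{secMono}
\subsection{Continuation Around the Branch Points}
We first compute the flux of a $K$-Bessel function after a half turn of its argument. Put $\tilde I_s=\frac12(I_s+I_{-s})$.

\begin{lem}\label{lemFlux}
Let $x>0$, and let $s$ be real or purely imaginary. Then $K_s(x)$ and $\tilde I_s(x)$ are real, and
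\begin{equation}\label{eqBessel}
K_s(e^{\pi i}x)=\cos(\pi s)K_s(x)-\pi i\tilde I_s(x),\qquad K_s(x)\tilde I_s'(x)-K_s'(x)\tilde I_s(x)=\frac1x.
\end{equation}
The function $f(r)=r^\rho K_s(e^{\pi i}xr)$ satisfies
$$-r^{2-n}\I\big(f'(r)\overline{f(r)}\big)=\pi\cos\pi s.$$
\end{lem}
\begin{proof}
Both functions are even in $s$ and real for real $s$, which gives the first claim. The formulas \eqref{eqBessel} follow from the classical identities \cite[10.34.2, 10.27.4, 10.28.2]{NIST}
$$K_s(e^{\pi i}x)=e^{-\pi is}K_s(x)-\pi iI_s(x),\quad \sin(\pi s)K_s=\tfrac\pi2(I_{-s}-I_s),\quad K_sI_{\pm s}'-K_s'I_{\pm s}=\tfrac1x.$$
Thus $f=\cos(\pi s)g_1-\pi ig_2$ with real functions $g_1=r^\rho K_s(xr)$ and $g_2=r^\rho\tilde I_s(xr)$. Their Wronskian is $g_1g_2'-g_1'g_2=r^{2\rho-1}=r^{n-2}$, and the last formula follows.
\end{proof}

Next we show that any moving mode can be given a half turn, while no mode turns in the opposite direction.

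\begin{lem}\label{lemPath}
Let $\nu_0$ be a moving mode. There are a finite set $S\ni\nu_0$ of moving modes and an arc $J\subset\U$, lying over a real interval, such that on $J$ we have $\arg x_\nu=\pi$ for $\nu\in S$, and $\arg x_\nu=0$ for every other moving mode.
\end{lem}
\begin{proof}
Let $b$ be a zero of $q_{\nu_0}$ and let $t_0\in I$. We describe a path from $t_0$ to a real point, and take for $J$ a short real arc through the endpoint of its lift.

Suppose that $b\notin\RR$. Follow an arc in $\CC\setminus\Br$ from $t_0$ to a point near $b$, go once around $b$ on a small positively oriented circle, and return along the arc. This loop has winding number one about $b$ and zero about every other point of $\Br$. Non-real zeros are simple, so we can take $S$ to be the set of moving modes with $q_\nu(b)=0$.

Suppose that $b$ is real and $b<t_0$. Choose a real $t_1<b$ outside $\Br$. Go from $t_0$ to $t_1$ along the real axis, passing \emph{above} each point of $\Br$ on a semicircle whose half-disc contains no other point of $\Br$. Let $S$ consist of the moving modes with a zero $b'\in(t_1,t_0)$. For these $x_\nu$ is a positive multiple of $t-b'$, so its argument increases by $\pi$. Any other moving $q_\nu$ is positive on $[t_1,t_0]$ and has no zero in the half-discs, so $\arg x_\nu$ returns to $0$.

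If $b>t_0$, go to the right and pass \emph{below} the points of $\Br$. Then $x_\nu$ is a positive multiple of $b'-t$, and its argument again increases by $\pi$. In each case $S$ is finite by \eqref{eqQAsy}.
\end{proof}

\subsection{Invertibility of the Truncated Operator}
\begin{thm}\label{thmInv}
Let $\lambda\in\RR\setminus\E$, and let $Y$ be admissible for $\lambda$. Then $B(t,s)$ is defined and invertible for all but countably many $t\in I$.
\end{thm}
\begin{proof}
Let $\kappa$ be the generic nullity of $B(t,s)$ on $\U_s$. As the index is zero, it is enough to prove that $\kappa=0$.

Fix a moving mode $\nu_0$, and take $S$ and $J$ from Lemma~\ref{lemPath}. Let $t\in J\cap\U_s$ and $u\in\ker B(t,s)$. Since $t$ and $\lambda$ are real, the integral in $B(t,s)[u,u]$ is real. The number $\beta_\nu$ is real when $\nu\notin S$ and $q_\nu\not\equiv0$, and it equals $Y^{1-n}(s-\rho)$ when $q_\nu\equiv0$. By Lemma~\ref{lemFlux},
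\begin{equation}\label{eqFlux}
0=\I B(t,s)[u,u]=\pi\cos(\pi s)\sum_{\nu\in S}\frac{|u_\nu|^2}{|f_\nu(Y)|^2}+Y^{1-n}\I(s)\sum_{q_\nu\equiv0}|u_\nu|^2.
\end{equation}
If $s$ is real, the last term is zero and $\cos\pi s\neq0$. If $s\in i(0,\infty)$, then $\cos\pi s$ and $\I s$ are both positive. In either case $u_{\nu_0}=0$.

Consider the holomorphic Fredholm family
$$\widehat B(t):H\to H^*\oplus\CC,\qquad \widehat B(t)u=(B(t,s)u,\,u_{\nu_0}),\qquad t\in\U_s.$$
Its kernel is contained in $\ker B(t,s)$, and we have just shown that the two kernels coincide on the uncountable set $J\cap\U_s$. By Lemma~\ref{lemGeneric} the generic nullity of $\widehat B$ is also $\kappa$. So the two kernels coincide for all but countably many $t\in\U_s$.

There are countably many modes. We can therefore choose $t\in I\cap\U_s$ such that $\dim\ker B(t,s)=\kappa$, and such that $u_\nu=0$ for every $u\in\ker B(t,s)$ and every moving $\nu$. Let $C_j$ be an unwrapped cusp. Any such $u$ has zero trace on $X_j\times\{Y\}$. Extend it by zero to the interior $M'$ of $M_Y\cup C_j$. For a test section $w\in C_0^\infty(M',E)$ the boundary sum in \eqref{eqB} vanishes, so the extension is a weak solution of $(L_t-\lambda)u=0$ on the connected manifold $M'$. It is smooth by elliptic regularity, and it vanishes on an open set. The principal symbol of $L_t$ is scalar, so unique continuation \cite{Aronszajn} gives $u=0$. Hence $\kappa=0$.
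\end{proof}

\begin{cor}\label{corCount}
Let $\lambda\in\RR\setminus\E$. On each line parallel to $v$ there are only countably many $\theta$ for which $\lambda$ is an eigenvalue of $L_\theta$.
\end{cor}
\begin{proof}
Choose an admissible $Y$, and apply Theorem~\ref{thmInv} and Lemma~\ref{lemRestrict} to each component of $\RR\setminus\Br$.
\end{proof}

\section{The Spectrum of the Cover}
\subsection{Absolute Continuity}
\begin{thm}\label{thmMain}
Under Assumption~\ref{asOne}, the operator $L$ has no singular continuous spectrum, and all its eigenvalues lie in $\E$.
\end{thm}
\begin{proof}
The claim about eigenvalues follows from Corollary~\ref{corCount}, Fubini's theorem, and \eqref{eqFloquet}.

Let $\E'$ consist of $\E$, the point $\rho^2$, and all $\lambda$ for which some integer $Y\geq1$ is not admissible. This set is countable, because $s\mapsto K_s(x)$ is a non-zero entire function for $x>0$. It remains to show that $1_Z(L)=0$ for every Borel set $Z\subset\RR\setminus\E'$ of measure zero. For this it suffices to fix a line and a component $I$, and to show that $1_Z(L_t)=0$ for almost every $t\in I$.

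For an integer $Y\geq1$, let $\Sigma_Y$ be the set of $t\in I$ such that, for some $\lambda\in Z$, the operator $B(t,s)$ is undefined or not invertible. We claim that $\Sigma_Y$ has measure zero. Note that $s$ is analytic in $\lambda\neq\rho^2$. For $\lambda\in Z$ the operator is undefined only if $K_s(x_\nu(t)Y)=0$ for some moving $\nu$. None of these countably many functions vanishes identically in $t$, so Lemma~\ref{lemNull} applies to them. The open subset of $I\times(\RR\setminus\{\rho^2\})$ on which $B$ is defined is covered by countably many rectangles, each carrying a relative determinant $D(t,\lambda)$ as in Lemma~\ref{lemDet}. By Theorem~\ref{thmInv}, $D(\cdot,\lambda)\not\equiv0$ for $\lambda\in Z$. Lemma~\ref{lemNull} applies again, and the claim follows.

Let $t\in I\setminus\bigcup_Y\Sigma_Y$ and $w\in C_0^\infty(M,E)$. Choose an integer $Y$ such that $w$ is supported in the interior of $M_Y$. For $\lambda\in Z$ and $\epsilon>0$, let $s_\epsilon$ be the square root of $\rho^2-\lambda+i\epsilon$ with positive real part. Then $s_\epsilon\to s$ as $\epsilon\to0$. By Lemma~\ref{lemRestrict}, for small $\epsilon$,
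$$\langle(L_t-\lambda+i\epsilon)^{-1}w,w\rangle=\langle B(t,s_\epsilon)^{-1}w,w\rangle,$$
and the right side stays bounded as $\epsilon\to0$. By the theorem of de la Vall\'ee Poussin, the singular part of the spectral measure of $w$ is carried by the set of $\lambda$ at which the left side is unbounded. So this measure gives no mass to $Z$, that is, $1_Z(L_t)w=0$. Such $w$ are dense.
\end{proof}

To deduce the first theorem of the introduction, use Selberg's lemma to choose a torsion-free subgroup $\Gamma'$ of finite index in $\Gamma$ whose image in $\Gamma/\Gamma_0$ is free abelian. Then $M=\Gamma'\backslash\HH^n$, with the flat bundle of the given representation and $V=0$, satisfies Assumption~\ref{asOne}. The manifold $(\Gamma_0\cap\Gamma')\backslash\HH^n$ is a finite cover of $\Gamma_0\backslash\HH^n$, so the Laplacian on the latter is a direct summand of $L$. Finally $L\geq0$, and $0$ is not an eigenvalue, because a parallel section has constant norm and the volume is infinite.

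\subsection{Finite Cyclic Covers and the Selberg Zeta-Function}
\begin{thm}\label{thmMult}
Let Assumption~\ref{asOne} hold with $k=1$, and let $\lambda\in\RR\setminus\E$. As $d\to\infty$, the multiplicity of $\lambda$ as an eigenvalue of $\nabla^*\nabla+V$ on $N/d\ZZ$ is $O(1)$ if $\lambda\leq\rho^2$, and $O(\log d)$ if $\lambda>\rho^2$.
\end{thm}
\begin{proof}
Take $\theta=t$ and put $m(t)=\dim\ker(L_t-\lambda)$. The multiplicity in question is $\sum_{j=0}^{d-1}m(2\pi j/d)$. We show that every $b\in\RR$ has a neighbourhood on which $m$ is bounded, and in which the number of $t$ with $|t-b|>\epsilon$ and $m(t)>0$ is $O(1)$ for real $s$, and $O(\log(1/\epsilon))$ for imaginary $s$. The theorem follows on taking $\epsilon=1/d$ and using the compactness of $[0,2\pi]$.

Let $S$ be the finite, possibly empty, set of moving modes with $q_\nu(b)=0$. For $\nu\notin S$ the function $f_\nu$ in \eqref{eqF} is holomorphic near $t=b$. Choose $Y$ such that $f_\nu(Y)\neq0$ at $t=b$ for all $\nu\notin S$; this $Y$ is admissible. Let $B^0(t)$ be the operator \eqref{eqB} with the terms $\nu\in S$ omitted. By the proof of Proposition~\ref{propFred} it is holomorphic and Fredholm of index zero near $b$. For $y,z\in\CC^S$ define $T(t,y,z):H\oplus\CC^S\to H^*\oplus\CC^S$ by
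$$T(t,y,z)(u,c)=\Big(B^0(t)u+\sum_{\nu\in S}z_\nu c_\nu e_\nu^*,\ (u_\nu-y_\nu c_\nu)_{\nu\in S}\Big),\qquad e_\nu^*(w)=\overline{w_\nu}.$$
Choose $K$ of finite rank with $T(b,0,0)+K$ invertible. For $t$ near $b$ and all $y,z$, the nullity of $T(t,y,z)$ is at most $\operatorname{rank}K+|S|$. The determinant of $T(t,y,z)(T(t,0,0)+K)^{-1}$ is a polynomial in $y,z$ whose coefficients are holomorphic in $t$.

For real $t\neq b$ substitute $y_\nu=f_\nu(Y)$ and $z_\nu=-Y^{2-n}f_\nu'(Y)$, and call the resulting determinant $D(t)$. By Green's formula, an eigenfunction with $u_\nu(r)=c_\nu f_\nu(r)$ gives an element $(u|_{M_Y},c)$ of $\ker T$, and this map is injective. The same holds at $t=b$ with $f_\nu=r^{\rho-s}$ for $\nu\in S$. So $m$ is bounded near $b$, and $m(t)=0$ when $D(t)\neq0$. If no $y_\nu$ vanishes, then $\ker T\cong\ker B(t,s)$. By Theorem~\ref{thmInv}, $D$ does not vanish identically on either side of $b$.

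Fix a side and put $\delta=|t-b|$. For $\nu\in S$ the number $x_\nu$ is a constant multiple of $\delta$. The series for $K_s$ at the origin therefore gives a finite sum
$$D=\sum_{j\in\ZZ}\sum_{l\geq0}\delta^{js}(\log\delta)^lD_{jl}(\delta),$$
where the $D_{jl}$ are holomorphic at $0$ and logarithms occur only for $s\in\ZZ$. If $s$ is real, this convergent expansion has a non-zero leading term $c\,\delta^a(\log\delta)^l$, so $D$ has no zeros for small $\delta$. If $s$ is imaginary, put $\delta=e^{-\tau}$. For some integer $a$ and some non-zero Laurent polynomial $Q$ we have $e^{a\tau}D=Q(e^{-s\tau})+O(e^{-\R\tau})$ as $\R\tau\to\infty$ in any horizontal strip. The function $Q(e^{-s\tau})$ is non-zero and has a real period. By Jensen's formula the number of zeros of $D$ in a unit interval of large $\tau$ is bounded.
\end{proof}

\begin{cor}
Let $\Gamma<\mathrm{PSL}(2,\CC)$ be cofinite and torsion-free with one cusp, and let $\varphi:\Gamma\to\ZZ$ be a surjection that is non-zero on the cusp. For each $s\in\CC\setminus\{\pm\frac12\}$, the Selberg zeta-function $Z(s,\Gamma,e^{i\theta\varphi})$ is non-zero for all but countably many real $\theta$. Here $Z$ is normalized to have critical line $\R s=0$.
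\end{cor}
\begin{proof}
Outside a discrete set of $\theta$ the character is non-trivial on the cusp, and the twisted Laplacian has discrete spectrum. In that case Friedman \cite[\S5]{Friedman} proved that $Z$ is the regularized determinant $\det(\Delta-(1-s^2))$ multiplied by the exponential of a polynomial in $s$. So $Z$ vanishes only if $1-s^2$ is an eigenvalue. Eigenvalues are non-negative, and Corollary~\ref{corCount} applies.
\end{proof}

\section{The Exceptional Values}
For $\lambda\in\E$ the flux in \eqref{eqFlux} is zero. The boundary condition still changes around a non-real branch point, and this is enough when only one mode branches there.

\subsection{Simple Modes}
\begin{defn}
A moving mode $\nu$ is \emph{simple} if there is no other moving mode $\nu'$ for which $q_{\nu'}$ is a constant multiple of $q_\nu$ on $\RR^k$. It is \emph{degenerate} if the zero set of $q_\nu$ in $\RR^k$ is an affine hyperplane (a point, when $k=1$).
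\end{defn}

\begin{thm}\label{thmSimple}
In Assumption~\ref{asOne}, let $M=\Gamma\backslash\HH^n$ be hyperbolic with $n\geq3$, let $E$ be flat, and let $V=0$. Suppose that on some unwrapped cusp $C_j$ every mode is simple or degenerate. Then the spectrum of $L$ is purely absolutely continuous.
\end{thm}
\begin{proof}
Let $\lambda\in\E$. By Theorem~\ref{thmMain} it suffices to show that $\ker(L_\theta-\lambda)=0$ for almost every $\theta$. Here $s$ is real, so $K_s>0$ on $(0,\infty)$ and $Y=1$ is admissible.

Let $\nu$ be a non-degenerate mode of $C_j$. The real zero set of $q_\nu$ is empty or is an affine subspace of codimension at least two. So on almost every line parallel to $v$, the polynomial $q_\nu(t)$ has a non-real zero $b$. If another moving $q_{\nu'}(t)$ vanishes at $b$, then $q_{\nu'}-cq_\nu$ vanishes on the whole line, where $c$ is the ratio of the coefficients of $t^2$ and does not depend on the line. As $\nu$ is simple, this happens only for a null set of lines. (For $k=1$ it does not happen at all.) Fix a line outside these null sets, and a component $I$.

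Going once around $b$, as in Lemma~\ref{lemPath}, carries each $t\in I$ to a point $t'\in\U$ over the same real number. Only the mode $\nu$ is affected. By \eqref{eqBessel}, $f_\nu$ is replaced by $-\pi ir^\rho\tilde I_s(x_\nu r)$, so $\beta_\nu$ is replaced by a real number $\beta_\nu'\neq\beta_\nu$. For all but countably many $t$, the Hermitian forms $B(t,s)$ and $B(t',s)$ are both defined and have the same nullity, by Lemma~\ref{lemGeneric}. If $u\in\ker B(t,s)$ and $w\in\ker B(t',s)$, then
$$0=B(t',s)[w,u]-\overline{B(t,s)[u,w]}=(\beta_\nu'-\beta_\nu)w_\nu\overline{u_\nu}.$$
So the $\nu$-th coefficient vanishes identically on one of the two kernels. That kernel is then contained in the other, and the two are equal by dimension. Hence $u_\nu=0$ on $\ker B(t,s)$.

It follows that for almost every $\theta$, each $u\in\ker(L_\theta-\lambda)$ has only degenerate modes in $C_j$. If $C_j$ has no such modes, then $u=0$ by unique continuation. Otherwise the quadratic form $|\theta\cdot\alpha|^2$ on $X_j$ has rank one, so all the $\alpha_a$ are multiples of one parallel form $\eta$. By \eqref{eqQ}, every degenerate $e_\nu$ is parallel along $\ker\eta$, which has dimension $n-2\geq1$. Thus $|u|^2$ is constant along $\ker\eta$ in $C_j$.

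The lift of $|u|^2$ to $\HH^n$ is real-analytic, because the lift of $e^{i\theta\cdot F}u$ is a vector-valued eigenfunction of $\Delta$. So it is invariant under a one-parameter group of horizontal translations, as well as under $\Gamma$. The Lie algebra of its stabilizer is a non-zero $\mathrm{Ad}(\Gamma)$-invariant subspace of the simple Lie algebra $\mathfrak{so}(n,1)$. By Borel's density theorem \cite{Borel} it is all of $\mathfrak{so}(n,1)$, and so $|u|^2$ is constant.

For almost every $\theta$ the numbers $x_\nu$ belonging to $C_j$ have a positive minimum $x_0$. Since $e^xK_s(x)$ is decreasing, the mean of $|u|^2$ over $X_j\times\{r\}$ is $O(r^{2\rho}e^{-2x_0r})$. Therefore $u=0$.
\end{proof}

\subsection{Knots and Links}
We now prove the corollary stated in the introduction. In each case $E$ is the trivial line bundle, and we check the hypothesis of Theorem~\ref{thmSimple}. Rescaling the flat metric of a cusp does not affect that hypothesis.

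\subsubsection{The figure-eight knot}
The figure-eight knot complement is the double cyclic cover of the Gieseking manifold, a non-orientable bundle of punctured tori over the circle. The two have the same infinite cyclic cover, so we take the Gieseking manifold for $M$. It has one cusp, whose cross-section is the Klein bottle obtained from $\RR^2$ by the identifications $(x,y)\sim(x,y+1)\sim(x+h,-y)$. We have $\alpha=c\,dx$ with $c\neq0$. The modes are
$$e^{2\pi ilx/h}\cos2\pi my\quad(l\in\ZZ,\ m\geq0),\qquad e^{2\pi ilx/h}\sin2\pi my\quad(l\in\tfrac12+\ZZ,\ m\geq1),$$
with $m$ an integer. Their polynomials $(2\pi l/h+c\theta)^2+4\pi^2m^2$ are distinct and have the same leading coefficient. So every mode is simple.

\subsubsection{Knots with $\R(\mu/\ell)$ irrational}
Choose coordinates on the cusp in which $\ell=(0,1)$ and $\mu=(h,\sigma)$, so that $\sigma=\R(\mu/\ell)$ and $\alpha=dx/h$. The modes are the characters of the torus. They are indexed by $(l,m)\in\ZZ^2$, and
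$$q_{l,m}(\theta)=h^{-2}\big(2\pi(l-m\sigma)+\theta\big)^2+4\pi^2m^2.$$
If two different modes have proportional polynomials, then $m'=-m\neq0$ and $2m\sigma=l-l'$. So every mode is simple when $\sigma\notin\QQ$.

If $\sigma\in\QQ$, then complex conjugation is an automorphism of order two of the field $\QQ(\mu/\ell)$. This field is contained in the invariant trace field \cite{NR}, which therefore has even degree. Odd degree occurs, for example, for every hyperbolic twist knot with odd crossing number \cite{HS}.

\subsubsection{Links}
Identify $H_1(M,\RR)$ with $\RR^k$ by means of the meridians $\mu_1,\dots,\mu_k$. The image $W_i$ of $H_1(X_i,\RR)$ is spanned by $\mu_i$ and $\sum_{a\neq i}\operatorname{lk}(i,a)\mu_a$. On $X_i$ the quadratic part of each $q_\nu$ vanishes exactly on the annihilator of $W_i$.

Suppose that the $j$-th component has non-zero linking number with two others. Then $W_j$ is a plane that contains no $\mu_i$ with $i\neq j$. So $W_i\neq W_j$, and no polynomial of $C_j$ is proportional to one of $C_i$. On $C_j$ we have $q_\nu(\theta)=|\xi_\nu+\theta\cdot\alpha|^2$ for distinct frequencies $\xi_\nu$, and $\theta\cdot\alpha$ runs over all parallel one-forms. These polynomials have disjoint non-empty zero sets, so every mode of $C_j$ is simple.

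\subsection{A Flat Band at $\rho^2-1/4$}\label{ssExample}
The following example is a conformal version of the zero modes of Aharonov and Casher \cite{AC}. It shows that the exceptional set cannot be omitted from Theorem~\ref{thmMain}.

Let $M=\RR_\tau\times(\RR^{n-1}/\ZZ^{n-1})_x$ with the metric $\psi(\tau)^{-2}(d\tau^2+dx^2)$, where $\psi$ is smooth and positive and $\psi(\tau)=|\tau|$ for $|\tau|\geq1$. Let $a(\tau)$ be smooth, real, and equal to $\operatorname{sgn}\tau$ for $|\tau|\geq1$. Put $m=(n-2)/2$ and $\lambda_0=m(m+1)=\rho^2-1/4$. On the trivial line bundle take
$$\nabla=d+ia(\tau)\,dx_1,\qquad V=\lambda_0-\psi^{m+2}(\psi^{-m})''-\psi^2a',\qquad\omega=dx_1.$$
Assumption~\ref{asOne} holds. For a function $g(\tau)$, direct differentiation gives
$$(L_\theta-\lambda_0)(\psi^mg)=\psi^{m+2}\big(-g''+(a+\theta)^2g-a'g\big).$$
The right side vanishes for $g(\tau)=\exp\left(-\int_0^\tau(a+\theta)\right)$, and this function decays exponentially at both ends when $|\theta|<1$. By \eqref{eqFloquet}, $\lambda_0$ is an eigenvalue of $L$.

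\appendix
\section{Proof of Proposition~\ref{propFred}}\label{appFred}
Let $\mathcal K\subset\U$ be a compact connected set that meets $I$, and let $s$ range over a compact subset of $\CC$. Every compact subset of $\U$ lies in such a $\mathcal K$. By \eqref{eqQAsy}, all but finitely many $\nu$ satisfy $\R q_\nu>0$ on the projection of $\mathcal K$. For these $\nu$, connectedness shows that $x_\nu$ is the principal square root of $q_\nu$ throughout $\mathcal K$. Thus $|\arg x_\nu|<\pi/4$, and $x_\nu\sim q_\nu(0)^{1/2}$ uniformly on $\mathcal K$.

In that sector, uniformly for bounded $s$, we have \cite[\S10.40]{NIST}
$$K_s(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}\big(1+O(|z|^{-1})\big),\qquad \frac{K_s'(z)}{K_s(z)}=-1+O(|z|^{-1}).$$
So for all but finitely many $\nu$ we have $f_\nu(Y)\neq0$ and $\beta_\nu=Y^{2-n}x_\nu+O(1)$, and hence
\begin{equation}\label{eqBeta}
\R\beta_\nu\geq0,\qquad|\beta_\nu|\leq C\big(1+q_\nu(0)\big)^{1/2}.
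\end{equation}
In particular $\OO$ is defined locally by finitely many inequalities, so it is open. For a moving mode $\log x_\nu$ is a non-constant holomorphic function on $\U$, so for fixed $s$ the zeros of $K_s(x_\nu Y)$ are isolated. This proves the claim about $\U_s$.

The trace theorem gives $\sum_\nu(1+q_\nu(0))^{1/2}|u_\nu|^2\leq C\|u\|_H^2$. Together with \eqref{eqBeta}, it shows that $B(t,s):H\to H^*$ is locally bounded on $\OO$, and that the series in \eqref{eqB} converges locally uniformly for fixed $u$ and $w$. Each term of \eqref{eqB} is holomorphic in $(t,s)$. So $B(t,s)$ is a holomorphic family of bounded operators.

Finally, consider the form
$$\int_{M_Y}\big(\langle\nabla u,\nabla w\rangle+\langle u,w\rangle\big)+\sum_{\R\beta_\nu\geq0}\beta_\nu u_\nu\overline{w_\nu}.$$
It is bounded and coercive on $H$, so it defines an invertible operator by the Lax--Milgram lemma. It differs from \eqref{eqB} by finitely many boundary terms and by interior terms containing at most one derivative. These define compact operators $H\to H^*$, because $H$ embeds compactly in $L^2(M_Y,E)$. Hence $B(t,s)$ is Fredholm of index zero. \qed

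\end{document}
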